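# The Boucksom–Jonsson limit theorem by bounded convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucksom and Jonsson proved that a degenerating family of volume forms with analytic singularities converges, after rescaling, to an explicit Lebesgue-type measure on a dual complex. We prove this theorem in full generality with one change of variables and the bounded convergence theorem. For projective families, the same formula gives convergence on the Berkovich space from a single model.

## 1. Introduction

### Previous work

The result in question is Theorem A of Boucksom–Jonsson [BJ], stated precisely there as Theorem 3.4. Earlier, Kontsevich–Soibelman [KS, §3.1] considered the growth of the total mass. Chambert-Loir–Tschinkel [CLT] obtained averaged mass asymptotics and a limit measure on the central fibre.

Shivaprasad [S] extended the theorem to sub-log-canonical Calabi–Yau pairs by the method of [BJ]. The most recent detailed proof I know is in Boucksom's notes [B], for projective families. Those notes retain the disintegration of Haar measures on tori [B, §1.3]. They also use a criterion, inspired by Pille-Schneider [PS], that turns convergence on a model into hybrid convergence [B, §6.1].

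Short computations are known for parts of the theorem. Eriksson–Freixas i Montplet–Mourougane [EFM, §2.2] find the order of magnitude of the mass for Calabi–Yau families. Li [L, §3.1] sketches this too, along with the limit measure for maximal semistable degenerations.

### What is new

The contribution of this paper is the proof. Near the central fibre, $t=\prod z_j^{b_j}$, and the volume form is $\prod|z_j|^{2a_j}$ times a logarithmic volume form. The original proof passes to the variable $\log|z_j|/\log|t|$ for every component of the central fibre. When $a_j/b_j$ is not minimal, the mass then concentrates near the boundary of the simplex, and the rescaling has to be undone.

We rescale only the coordinates for which $a_j/b_j$ is minimal, and keep all others fixed. For example, if $t=z_0z_1z_2$ and $a=(0,0,1)$, we parametrize the fibre by
$$z_1=|t|^we^{2\pi i\theta},\qquad z_2=y,\qquad z_0=t/(z_1z_2).$$
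This has two effects:

- The rescaled volume form has bounded density with respect to $dw\,d\theta\,|dy|^2$, a finite measure **independent of $t$**.
- For fixed $(w,\theta,y)$, the point $z$ **converges in the hybrid space** as $t\to0$.

Weak convergence of the measures therefore follows from convergence of points. The table shows what happens to the steps of the original proof. (I have compared with [B, §6] only in outline.)

| Step in [BJ] | Here |
|---|---|
| Disintegration of Haar measure on possibly disconnected subtori (§1.4, Lemma 3.7) | Ordinary polar coordinates and a sum over roots |
| Stone–Weierstrass reduction to push-forward measures (Lemma 3.6) | Not needed |
| Nonlinear rescaling $Q_t$ of the simplex, and its Jacobian (Lemma 3.8) | Not needed |
| Separate estimate for charts that do not contribute (§3.3) | One limit formula holds in every chart |
| Weak convergence of the Haar measures on torus fibres (§3.3) | Not needed |
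| Second polar computation, to recognize the residual measure (§3.3) | That measure appears directly |

No result of [BJ] is used. The appendix even gives a short construction of the map that defines the hybrid topology, for which [BJ] invokes a covering theorem of Clemens.

Three ingredients are borrowed. Eliminating a coordinate of minimal ratio appears in [EFM], in an argument credited to Boucksom. The lattice computation (3) below is as in [S, §2.3]. Representing convergent measures by convergent maps on one measure space is Skorokhod's device from probability theory.

## 2. Statement

Let $\mathbb D$ be the unit disc and put $\ell=\log|t|^{-1}$. Write $|dz|^2$ for Lebesgue measure on $\mathbb C$. For $\eta=h\,dz_1\wedge\dots\wedge dz_n$, put $|\eta|^2=|h|^2\prod|dz_j|^2$. An empty product of measures is a unit point mass.

**The family.** Let $t\colon X\to\mathbb D^*$ be a proper holomorphic submersion with fibres $X_t$ of dimension $n$. A family of volume forms $\nu_t$ corresponds to a metric $\psi$ on $K_{X/\mathbb D^*}$, through
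$$\nu_t=|\eta|^2/\|\eta\|_\psi^2$$
for any local generator $\eta$ of $K_{X_t}$.

The family has *analytic singularities* if $X$ extends to a normal space $\mathcal X$, proper and flat over $\mathbb D$, on which $K_{X/\mathbb D^*}$ extends to a $\mathbb Q$-line bundle $\mathcal L$ and $\psi$ extends to a continuous metric on $\mathcal L$.

By Hironaka's resolution of singularities, we may take $\mathcal X$ smooth, with central fibre $\mathcal X_0=\sum_{i\in I}b_iE_i$ having simple normal crossing support. Fix any such model. As in [BJ], the extension $\mathcal L$ is described by rational numbers $a_i$ with
$$K^{\log}_{\mathcal X/\mathbb D}:=K_{\mathcal X/\mathbb D}+\mathcal X_{0,\mathrm{red}}-\mathcal X_0=\mathcal L+\sum_i a_iE_i .$$

**The dual complex.** A *stratum* is a connected component $Y$ of some $E_J=\bigcap_{i\in J}E_i$, with $\emptyset\ne J\subset I$. Its simplex is
$$\sigma_Y=\Big\{w\in\mathbb R_{\ge0}^J:\sum_{i\in J} b_iw_i=1\Big\}.$$
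These simplices form the dual complex $\Delta$, in which $\sigma_{Y'}$ is a face of $\sigma_Y$ when $Y\subset Y'$.

For $\sigma=\sigma_Y$, write $Y_\sigma=Y$ and $b_\sigma=\gcd_{i\in J}b_i$. Let $\lambda_\sigma$ be the Lebesgue measure on $\sigma$ for which the lattice $\{v\in\mathbb Z^J:\sum b_iv_i=0\}$ has covolume one.

Put $\kappa=\min_i a_i/b_i\in\mathbb Q$. Let $\Delta(\mathcal L)$ consist of the faces all of whose vertices attain this minimum. Let $d\in\{0,\dots,n\}$ be its dimension, and $\mathcal F$ the set of its $d$-dimensional faces.

**Charts.** A *chart* is a coordinate polydisc $U=\{|z_0|,\dots,|z_n|<r\}$, with $r<1$, centred at a point of $\mathcal X_0$, on which $t$ is a monomial. Every point of $\mathcal X_0$ is the centre of a chart, since a unit can be absorbed into a coordinate.

If $\{z_j=0\}$ lies in a component of $\mathcal X_0$, write $(a_j,b_j)$ for the numbers attached to that component. Otherwise put $(a_j,b_j)=(1,0)$. Then $t=\prod_{j=0}^n z_j^{b_j}$, and
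$$\tau=\Big(\prod_{j=0}^n z_j^{a_j}\Big)\,\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_n}{z_n}\otimes\Big(\frac{dt}{t}\Big)^{-1}\tag{1}$$
generates $\mathcal L$ on $U$, in the sense that $\tau^{\otimes N}$ generates $N\mathcal L$ for sufficiently divisible $N$. Hence
$$f:=\|\tau\|_\psi^{-2}$$
is continuous and positive on $U$.

**Residual measures.** Let $\sigma\in\mathcal F$, and let $U$ be a chart meeting $Y_\sigma$. Number the coordinates so that $Y_\sigma\cap U=\{z_0=\dots=z_d=0\}$. The *residual measure* $R_\sigma=\operatorname{Res}_{Y_\sigma}(\psi)$ is given on $Y_\sigma\cap U$ by
$$R_\sigma=f\prod_{j>d}|z_j|^{2(a_j-\kappa b_j)-2}\,|dz_j|^2 .\tag{2}$$
This is formula (3.1) of [BJ]. Its independence of the chart will follow from our proof.

**The hybrid space.** Let $\sigma_U$ be the simplex of the smallest stratum through the centre of $U$. Define
$$\operatorname{Log}_U\colon U\cap X\to\sigma_U,\qquad \operatorname{Log}_U(z)=\Big(\frac{\log|z_j|}{\log|t|}\Big)_{j:\,b_j>0}.$$
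A *logarithm map* is a continuous map $\operatorname{Log}\colon V\cap X\to\Delta$, where $V$ is a neighbourhood of $\mathcal X_0$, whose distance from each $\operatorname{Log}_U$ is $O(1/\ell)$ near every point of $U\cap\mathcal X_0$. One is constructed in the appendix.

The space $\mathcal X^{\mathrm{hyb}}=X\sqcup\Delta$ has the coarsest topology for which $X$ is an open subspace and the maps $t$ and $\operatorname{Log}$, extended to $\Delta$ by $0$ and the identity, are continuous. Two logarithm maps differ by $O(1/\ell)$, so they give the same topology. We need only this immediate consequence of the definition:

> **(H)** If points $z\in U\cap X$ tend to a point of $U\cap\mathcal X_0$ and $\operatorname{Log}_U(z)\to w$, then $z\to w$ in $\mathcal X^{\mathrm{hyb}}$.

**Theorem (Boucksom–Jonsson).** *Each $R_\sigma$, $\sigma\in\mathcal F$, is a well-defined, finite, nonzero measure. As $t\to0$,*
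$$\mu_t:=\frac{\nu_t}{|t|^{2\kappa}(2\pi\ell)^d}\ \longrightarrow\ \mu_0:=\sum_{\sigma\in\mathcal F}R_\sigma(Y_\sigma)\,b_\sigma^{-1}\lambda_\sigma$$
*weakly on $\mathcal X^{\mathrm{hyb}}$, that is, against all bounded continuous functions. In particular,*
$$\nu_t(X_t)\sim c\,|t|^{2\kappa}(\log|t|^{-1})^d,\qquad c=(2\pi)^d\mu_0(\Delta)\in(0,\infty).$$

## 3. Proof

Fix any chart $U$. Put
$$k=\min_{j:\,b_j>0}a_j/b_j,\qquad c_j=a_j-kb_j\ge0 .$$
Number the coordinates so that $c_0=\dots=c_q=0$ and $c_j>0$ for $j>q$. Since $c_j=1$ whenever $b_j=0$, the integers $b_0,\dots,b_q$ are positive. Let $\sigma$ be the face of $\sigma_U$ with vertices $0,\dots,q$, and let $\sigma^\circ$ be the part of it where $w_0,\dots,w_q>0$.

In the coordinates $w_1,\dots,w_q$ on $\sigma$,
$$b_\sigma^{-1}\lambda_\sigma=b_0^{-1}\,dw_1\cdots dw_q.\tag{3}$$
Indeed, forgetting $v_0$ identifies the lattice defining $\lambda_\sigma$ with the kernel of the map $\mathbb Z^q\to\mathbb Z/b_0\mathbb Z$, $v\mapsto\sum_{j=1}^q b_jv_j$. The image of this map is generated by $b_\sigma$, so the kernel has index $b_0/b_\sigma$.

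The coordinates to be kept fixed are $y=(z_{q+1},\dots,z_n)$. Put
$$P=\{y:0<|z_j|<r\text{ for all }j>q\},\qquad dm(y)=\prod_{j>q}|z_j|^{2c_j-2}|dz_j|^2 .$$
The measure $m$ is finite on $P$, because $c_j>0$ for $j>q$.

**Proposition.** *For $\chi\in C_c(U)$ and $\varphi$ bounded and continuous on $\mathcal X^{\mathrm{hyb}}$,*
$$\lim_{t\to0}\frac{\int_{X_t}\chi\varphi\,d\nu_t}{|t|^{2k}(2\pi\ell)^q}=\int_P(\chi f)(0,y)\,dm(y)\cdot b_\sigma^{-1}\int_\sigma\varphi\,d\lambda_\sigma .$$

*Proof.* **Change of variables.** Up to a null set, $X_t\cap U$ is the part of the hypersurface
$$\Big\{z\in(\mathbb C^*)^{n+1}:\prod z_j^{b_j}=t\Big\}$$
that lies in $U$. Forgetting $z_0$ makes this hypersurface a $b_0$-sheeted covering of $(\mathbb C^*)^n$.

Since $dt/t=\sum b_j\,dz_j/z_j$, the generator (1) restricts on the fibre to
$$b_0^{-1}\Big(\prod_{j=0}^n z_j^{a_j}\Big)\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}.$$
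Using $\prod_j|z_j|^{2a_j}=|t|^{2k}\prod_{j>q}|z_j|^{2c_j}$, we obtain on each sheet
$$\nu_t=\frac{|t|^{2k}}{b_0^2}\,f\,\prod_{j=1}^q\frac{|dz_j|^2}{|z_j|^2}\;dm(y).$$

For $1\le j\le q$, substitute
$$z_j=|t|^{w_j}e^{2\pi i\theta_j},\qquad \frac{|dz_j|^2}{|z_j|^2}=2\pi\ell\,dw_j\,d\theta_j ,\tag{4}$$
and define $w_0$ by $\sum_{j=0}^q b_jw_j=1$. Each of the $b_0$ values of $z_0$ then satisfies
$$|z_0|=|t|^{w_0}\prod_{j>q}|z_j|^{-b_j/b_0}.\tag{5}$$
For a point of $U$, formulas (4) and (5) give $|t|^{w_j}\le|z_j|<1$ for $0\le j\le q$. Hence $w\in\sigma^\circ$. Extending $\chi f\varphi$ by zero outside $U$, we get the exact identity
$$\frac{\int_{X_t}\chi\varphi\,d\nu_t}{|t|^{2k}(2\pi\ell)^q}
=\int_{\sigma^\circ\times[0,1]^q\times P}\Big[\frac1{b_0}\sum_{z_0}(\chi f\varphi)(z)\Big]\,\frac{dw_1\cdots dw_q}{b_0}\,d\theta\,dm(y).\tag{6}$$
The measure on the right is finite and independent of $t$. The bracket is bounded in absolute value by $\sup|\chi f|\cdot\sup|\varphi|$.

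**The limit.** Fix $(w,\theta,y)$ and let $t\to0$, choosing any of the $b_0$ values of $z_0$ for each $t$. By (4) and (5), the point $z$ tends to $(0,y)\in U\cap\mathcal X_0$, and
$$\frac{\log|z_j|}{\log|t|}\longrightarrow\begin{cases}w_j,&j\le q,\\0,&j>q.\end{cases}$$
By (H), $z\to w$ in $\mathcal X^{\mathrm{hyb}}$. So the bracket in (6) tends to $(\chi f)(0,y)\,\varphi(w)$. Bounded convergence and (3) give the result. ∎

*Proof of the Theorem.* In every chart, $k\ge\kappa$. If $k=\kappa$, then $\sigma$ is a face of $\Delta(\mathcal L)$, so $q\le d$. Thus the ratio of the two normalizations,
$$|t|^{2(k-\kappa)}(2\pi\ell)^{q-d},$$
equals $1$ if $(k,q)=(\kappa,d)$ and tends to $0$ otherwise.

The first case occurs exactly when $d+1$ components with $a_i/b_i=\kappa$ meet $U$, that is, when $U$ meets the stratum of a face in $\mathcal F$. That face is then unique and equal to $\sigma$, and $f(0,y)\,dm(y)$ is the measure (2). So in both cases the Proposition gives
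$$\lim_{t\to0}\int_{X_t}\chi\varphi\,d\mu_t=\sum_{\sigma\in\mathcal F}\Big(\int_{Y_\sigma}\chi\,dR_\sigma\Big)\,b_\sigma^{-1}\int_\sigma\varphi\,d\lambda_\sigma .\tag{7}$$

The left side does not involve coordinates. Taking $\varphi=1$ therefore shows that the local measures (2) agree on overlaps. Each $R_\sigma$ is nonzero because $f>0$. It is finite because it is locally finite and $Y_\sigma$ is compact.

Finally, choose finitely many continuous functions $\chi$, each compactly supported in a chart, whose sum is $1$ near $\mathcal X_0$. By properness, their sum is $1$ on $X_t$ for small $t$. Adding the identities (7) gives
$$\int\varphi\,d\mu_t\longrightarrow\int\varphi\,d\mu_0 .$$
The case $\varphi=1$ gives the asymptotics of the mass. ∎

## 4. Two by-products

Neither of these is needed for the Theorem.

### Pairs

For coordinates with $b_j=0$, the proof used only that $a_j>0$. Let $\mathcal B=\sum\beta_jB_j$ be a horizontal $\mathbb Q$-divisor with all $\beta_j<1$, such that $\mathcal B+\mathcal X_0$ has simple normal crossing support. Take charts in which the $B_j$ are coordinate hyperplanes, and give them $(a_j,b_j)=(1-\beta_j,0)$. The same proof then yields the log smooth case of [BJ, Theorem 8.4].

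### The Berkovich limit from one model

Suppose that $\mathcal X$ is a closed submanifold of $\mathbb P^N\times\mathbb D$. Let $X^{\mathrm{an}}$ be the Berkovich analytification of the associated variety over $\mathbb C((t))$. We use two standard constructions.

1. For $0<s<1$, Berkovich's hybrid space $H=\{x\in X:|t(x)|\le s\}\sqcup X^{\mathrm{an}}$ is compact Hausdorff ([Ber]; see also [B, §3]). For $F\in\mathbb C[t][T_0,\dots,T_N]$ homogeneous in $T$, the function
$$\varphi_F=\big(|F|/\max_i|T_i|^{\deg F}\big)^{1/\ell}$$
extends continuously to $H$. Its value at a semivaluation $v\in X^{\mathrm{an}}$ is $|F|/\max_i|T_i|^{\deg F}$ computed in the seminorm $e^{-v}$. These functions and $t$ separate the points of $H$.

2. Monomial valuations give a continuous embedding $\Delta\to X^{\mathrm{an}}$, $w\mapsto v_w$ [MN]. In the notation of §3, for $w\in\sigma^\circ$ and a rational function $h$ regular on $U$,
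$$v_w(h)=\min\{\alpha\cdot w:h_\alpha\not\equiv0\},\qquad\text{where }h=\sum_{\alpha\in\mathbb N^{q+1}}h_\alpha(y)\,z_0^{\alpha_0}\cdots z_q^{\alpha_q}.$$

**Corollary.** *On $H$, the measures $\mu_t$ converge weakly to the image of $\mu_0$ under $w\mapsto v_w$.*

This is the projective form of [BJ, Corollary B], which is obtained there by an inverse limit over all models.

*Proof.* Use charts on each of which some $T_i$ does not vanish. By (6) and the argument of §3, it suffices to show that every $\varphi\in C(H)$ satisfies
$$\varphi(z)\to\varphi(v_w)\quad\text{for almost every }(w,\theta,y).$$
The functions with this property form a closed subalgebra of $C(H)$ containing $1$, $\operatorname{Re}t$ and $\operatorname{Im}t$. By Stone–Weierstrass, it remains to treat $\varphi_F$.

On $U$, write $\varphi_F=(u|h|)^{1/\ell}$, where $h=F/T_i^{\deg F}$ is holomorphic and $u$ is positive and continuous. Then $\varphi_F(v_w)=e^{-v_w(h)}$. We may assume $h\not\equiv0$.

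For almost every $w$, the numbers $w_0,\dots,w_q$ are linearly independent over $\mathbb Q$. The minimum defining $v_w(h)$ is then attained at a unique index $\beta$. For almost every $y$, we have $h_\beta(y)\ne0$.

By (4) and (5), the terms in the expansion of $h(z)$ have moduli $C_\alpha|t|^{\alpha\cdot w}$, with $C_\alpha$ independent of $t$ and $C_\beta>0$. The series converges absolutely for small $t$, so $|h(z)|\sim C_\beta|t|^{v_w(h)}$. Hence $\varphi_F(z)\to e^{-v_w(h)}$. ∎

## Appendix. Existence of a logarithm map

This appendix only checks that the hybrid space in the statement is defined.

Give $\Delta$ its piecewise Euclidean metric, and fix a Riemannian distance $\rho$ on $\mathcal X$. Choose $\delta>0$ so that, for every $J$, distinct components of $E_J$ are more than $2\delta$ apart. By compactness of the $E_i$, there is $\varepsilon>0$ such that, for every nonempty $J\subset I$,
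$$\rho(x,E_i)<\varepsilon\ \text{ for all } i\in J\quad\Longrightarrow\quad E_J\ne\emptyset\ \text{ and }\ \rho(x,E_J)<\delta .$$

For $x$ in $V=\{\rho(\cdot,\mathcal X_0)<\varepsilon\}$, put $J(x)=\{i:\rho(x,E_i)<\varepsilon\}$. Let $Y(x)$ be the unique component of $E_{J(x)}$ at distance less than $\delta$ from $x$. On $V\cap X$, set
$$u_i(x)=\max\Big\{0,\ \log\frac{\varepsilon}{\rho(x,E_i)}\Big\},\qquad
\operatorname{Log}(x)=\Big(\frac{u_i(x)}{\sum_j b_ju_j(x)}\Big)_{i\in J(x)}\in\sigma_{Y(x)}.$$

We use one observation. *If $Y$ is a component of $E_J$, with $J\subset J(x)$ and $\rho(x,Y)<\delta$, then $\sigma_Y$ is a face of $\sigma_{Y(x)}$.* Indeed, the component of $E_J$ containing $Y(x)$ is also within $\delta$ of $x$, so it equals $Y$.

**Continuity.** For $x$ near $x_0\in V\cap X$, the observation applies to $Y=Y(x_0)$. So $\operatorname{Log}(x)$ and $\operatorname{Log}(x_0)$ lie in a common simplex. Their coordinates are close because the $u_i$ are continuous.

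**Comparison with a chart.** Let $\xi\in U\cap\mathcal X_0$, let $J=\{i:\xi\in E_i\}$, and let $Y$ be the component of $E_J$ through $\xi$. For $x$ near $\xi$, the simplex $\sigma_Y$ is a face of both $\sigma_{Y(x)}$ and $\sigma_U$.

Near $\xi$, we have $u_i=-\log|z_i|+O(1)$ for $i\in J$. The other $u_i$ are bounded, as are the other $\log|z_j|$ with $b_j>0$. Thus $\sum b_iu_i=\ell+O(1)$. Both $\operatorname{Log}(x)$ and $\operatorname{Log}_U(x)$ are therefore within $O(1/\ell)$ of the point of $\sigma_Y$ with coordinates proportional to $(-\log|z_i|)_{i\in J}$. Hence $\operatorname{Log}$ is a logarithm map. ∎
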